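\documentclass[10pt,a4paper]{amsart}
\usepackage[left=2.8cm,right=2.8cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{mythm}{Theorem}[section]
\newtheorem{mylem}[mythm]{Lemma}
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mycor}[mythm]{Corollary}
\theoremstyle{remark}
\newtheorem{mypara}[mythm]{}
\numberwithin{equation}{mythm}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\res}{\mathrm{res}}

\title[Galois Cohomology via Approximate $p$-Bases]{The Galois Cohomology of Valuation Fields via Approximate $p$-Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

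\begin{abstract}
We give a short proof of He's theorem on the $p$-adic Galois cohomology of arithmetic and geometric valuation fields, and of its integral form. The proof needs no cotangent complexes, no structure theory of modules over valuation rings and no prismatic cohomology. Its main step builds a perfectoid Kummer tower with an almost orthogonal basis of monomials directly from the congruence $(x+y)^p\equiv x^p+y^p \bmod p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{mypara}
Let $F$ be a Henselian valuation field of height $1$ extending $\QQ_p$, with absolute Galois group $G_F$ and completed algebraic closure $C$. When $F$ is complete and discretely valued, the continuous cohomology groups $H^q(G_F,C(n))$ were determined by Tate \cite{Tat67} for perfect residue fields and by Hyodo \cite{Hyo86} in general. The answer is expressed through the spaces
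\[
\widehat{\Omega}^q_F=\big(\varprojlim_r\Omega^q_{\OO_F/\ZZ_p}/p^r\big)[1/p],\qquad \widehat{\Omega}^{-1}_F=0.
\]
He \cite{He25} extended the computation to two classes of fields whose valuation need not be discrete. Put $F_n=F(\zeta_{p^n})$ and $F_\infty=\bigcup_nF_n$. The field $F$ is \emph{arithmetic} if some power of $p$ kills $\Omega^1_{\OO_F/\ZZ_p}[p^\infty]$. It is \emph{geometric} if the different ideals satisfy $\bigcap_n\DD_{F_n/F}\OO_{F_\infty}\neq0$. The purpose of this article is to give a simpler proof of He's result.
\end{mypara}

\begin{mythm}[{\cite[1.4]{He25}, see \ref{para:limit}}]\label{thm:main}
Let $q\in\NN$ and $n\in\ZZ$.
\begin{enumerate}
\item If $F$ is arithmetic, then $H^q(G_F,C(n))$ is canonically isomorphic to $\widehat{\Omega}^q_F$ for $n=q$ and to $\widehat{\Omega}^{q-1}_F$ for $n=q-1$, and it vanishes for all other $n$.
\item If $F$ is geometric, then $H^q(G_F,C(n))$ is canonically isomorphic to $\widehat{\Omega}^q_F(n-q)$.
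\end{enumerate}
\end{mythm}

\begin{mypara}\label{para:twist}
In (2), the twist is by tensor powers of $C(1)^{G_F}$, which we show to be a line over $\widehat F$. This is the usual Tate twist when $F=F_\infty$, and in all cases the twisted space is isomorphic to $\widehat{\Omega}^q_F$. We also recover the integral form of the theorem, where $\OO_C\{n\}=(\zeta_p-1)^{-n}\OO_C(n)$.
\end{mypara}

\begin{mythm}[{\cite[1.9 and \S9]{He25}, see \ref{thm:geo} and \ref{thm:ari}}]\label{thm:main-int}
If $F$ is arithmetic or geometric, then for each $q\in\NN$ a single power of $p$ kills the kernels and cokernels of all the canonical maps
\[
\phi^q_F:\Omega^q_{\OO_F/\ZZ_p}/p^r\longrightarrow H^q(G_F,\OO_C\{q\}/p^r)\qquad(r\in\NN).
\]
\end{mythm}

\begin{mypara}
We keep the plan of \cite{He25}, which goes back to Tate, Hyodo and Faltings \cite{Fal88}. One first treats the case $F=F_\infty$ by adjoining the $p$-power roots of suitable units $t_i$, and then descends along $F_\infty/F$. The difficulty is to control the rings of integers in these two towers.

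In \cite{He25}, the $t_i$ are chosen so that the $\df t_i$ are nearly a basis of the completed differentials. Their existence rests on Gabber-Ramero's results on cotangent complexes of valuation rings \cite{GR03} and on Kaplansky's theorem on modules over maximal valuation rings. Differentials, differents and normalized traces are then followed up the tower one variable at a time, using Fitting ideals and the estimates of \cite[\S4]{He24}. The only other approach known to us is due to Bhatt \cite[\S10]{He25}. It applies to fields over a pre-perfectoid field, and combines the prismatic comparison theorems with Bouis' theorem on Cartier smoothness \cite{Bou23}, which again depends on \cite{GR03}.
\end{mypara}

\begin{mypara}
We choose the $t_i$ without looking at differentials. Suppose that $F=F_\infty$ and, as a limit argument allows, that $\OO_F/p$ is countable. We run through the elements $x$ of $\OO_F/p$. If $x^{1/p}$ is not yet close to the field constructed so far, we subtract a nearly best approximation and rescale. Up to a small error, the result is the $p$-th root of a unit $t_i$ of $F$, and we adjoin this root (see \ref{prop:p-basis}). By construction, the monomials in the $t_i^{1/p}$ are almost orthogonal.

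Taking $p$-th powers now gives three facts in a few lines each (see \ref{prop:tower}): the monomials in all the $t_i^{1/p^n}$ are almost orthogonal, they span a pre-perfectoid field, and the $\df\log t_i$ almost generate the differentials modulo $p^r$. The cohomology is then computed one monomial at a time. We never have to show beforehand that the $\df\log t_i$ are independent, because their images in cohomology visibly are. This is the reason why no flatness theorem for differentials is needed.

For the cyclotomic descent, cotangent complexes and the ramified base change theorem of \cite[\S4]{He25} are replaced by the classical formula for the derivative of a simple eigenvalue (see \ref{prop:diff}).

Apart from basic valuation theory and Galois cohomology, we quote two standard results: almost purity for perfectoid \emph{fields} (\ref{thm:purity}), which is also an input of \cite{He25}, and the description of the kernel of Fontaine's map $\vartheta$ (\ref{para:fontaine}). No result of \cite{He24} or \cite{He25} is used.
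\end{mypara}

\begin{mypara}
Section \ref{sec:notation} fixes notation and states the quoted results. Section \ref{sec:trace} concerns traces in finite extensions, and Section \ref{sec:cyclo} applies it to the cyclotomic tower. The Kummer tower is built in Section \ref{sec:tower}, which is independent of these two sections. Section \ref{sec:comp} defines $\phi^q_F$ and settles the case $F=F_\infty$, and Section \ref{sec:final} carries out the descent.
\end{mypara}

\section{Notation and Conventions}\label{sec:notation}

\begin{mypara}
By a \emph{valuation field} we always mean a Henselian valuation field $F$ of height $1$ extending $\QQ_p$. We write $\OO_F$ for its valuation ring and $\mm_F$ for the maximal ideal. Its absolute value extends to a $G_F$-invariant absolute value $|\cdot|$ on $C=\widehat{\overline F}$. We abbreviate $\Omega^q_{\OO_F/\ZZ_p}$ to $\Omega^q_{\OO_F}$ and $M/p^rM$ to $M/p^r$. We fix a basis $\epsilon=(\zeta_{p^n})_n$ of $\ZZ_p(1)$, and $\chi$ denotes the cyclotomic character. The lattice $\OO_C\{n\}=(\zeta_p-1)^{-n}\OO_C(n)$ in $C(n)$ is the Breuil-Kisin-Fargues twist used in \cite{He25}.
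\end{mypara}

\begin{mypara}\label{para:isogeny}
An object of an abelian category is \emph{negligible} if it is killed by a power of $p$. Such objects form a Serre subcategory. A morphism $f:M\to N$ is an \emph{isogeny} if its kernel and cokernel are negligible. Equivalently, there are $g:N\to M$ and $k\in\NN$ with $fg=p^k$ and $gf=p^k$: one obtains $g$ by composing the maps $N\to\mathrm{Im}(f)\to M$ induced by suitable powers of $p$. Hence additive functors and exterior powers preserve isogenies.

\emph{Objects depending on $r$ are always regarded as inverse systems indexed by $r\in\NN$.} For them, the power of $p$ in these definitions is therefore independent of $r$.
\end{mypara}

\begin{mypara}\label{para:group}
We use the following standard facts on the cohomology of a profinite group $G$ with discrete coefficients, together with the Hochschild-Serre spectral sequence (see \cite[Chapters I, II]{NSW08}).
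\begin{enumerate}
\item Cohomology commutes with filtered colimits of modules, taken along cofiltered limits of groups.
\item The action of a central element of $G$ on the coefficients induces the identity on cohomology.
\item For a trivial module $N$ killed by $p^r$, the groups $H^i(\ZZ_p,N)$ are $N$ for $i=0,1$ and zero for $i\geq2$. If $N$ is a ring and $I$ an ordered set, then $H^q(\ZZ_p^I,N)$ is free over $N$ on the cup products $\kappa_{i_1}\cup\dots\cup\kappa_{i_q}$ ($i_1<\dots<i_q$) of the coordinate functions.
\end{enumerate}
\end{mypara}

\begin{mythm}[{\cite[1.6.4]{Ked15}, cf.\ \cite[6.6.2, 6.6.6]{GR03}}]\label{thm:purity}
Let $P$ be a \emph{pre-perfectoid} valuation field, that is, its valuation is not discrete and Frobenius is surjective on $\OO_P/p$. Then $\mm_P\subseteq\Tr_{P'/P}(\OO_{P'})$ for every finite extension $P'$ of $P$.
\end{mythm}

The statement in \cite{Ked15}, whose proof uses no cotangent complexes, is for complete $P$. The Henselian case follows by density, since $\widehat{P'}=P'\otimes_P\widehat P$.

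\begin{mypara}\label{para:fontaine}
Let $\OO_C^\flat=\varprojlim_{x\mapsto x^p}\OO_C$. Fontaine's map $\vartheta:W(\OO_C^\flat)\to\OO_C$ is a $G_F$-equivariant surjection of $\ZZ_p$-algebras sending $[(x_0,x_1,\dots)]$ to $x_0$. Its kernel is generated by the nonzero divisor $\xi=\sum_{i=0}^{p-1}[\epsilon^{1/p}]^i$ (\cite{Fon94}, \cite[Example 3.16]{BMS18}). Put $A=W(\OO_C^\flat)/\xi^2$. The ideal $\xi A$ is free of rank $1$ over $\OO_C$, and $[\epsilon]-1=(\zeta_p-1)\xi$ in it. We thus have an equivariant square-zero extension
\begin{equation}\label{eq:A}
0\longrightarrow\OO_C\{1\}\longrightarrow A\longrightarrow\OO_C\longrightarrow0,
\end{equation}
in which $u\in\ZZ_p(1)\subseteq\OO_C\{1\}$ is sent to $[u]-1$.
\end{mypara}

\section{Traces, Different Ideals and Differentials}\label{sec:trace}

We measure the ramification of a finite extension by the norm of its trace map. This number controls both Galois cohomology (see \ref{lem:kill}) and the base change of differentials (see \ref{prop:diff}).

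\begin{mypara}
For a finite extension $L/E$ of valuation fields, we put
\[
\tau(L/E)=\sup_{x\in L^\times}|\Tr_{L/E}(x)|/|x|.
\]
Thus $|[L:E]|\leq\tau(L/E)\leq1$, and $\tau(L/E)^{-1}$ is the infimum of $|u|$ over the elements $u\in L$ of trace $1$. Recall that the codifferent and the different are
\[
\OO_L^*=\{y\in L\mid\Tr_{L/E}(y\OO_L)\subseteq\OO_E\},\qquad\DD_{L/E}=\{\delta\in\OO_L\mid\delta\OO_L^*\subseteq\OO_L\}.
\]
\end{mypara}

\begin{mylem}\label{lem:tau}
Let $L'/L/E$ be finite extensions of valuation fields.
\begin{enumerate}
\item We have $\tau(L'/E)=\tau(L'/L)\tau(L/E)$.
\item We have $|py|\leq\tau(L/E)^{-1}$ for $y\in\OO_L^*$, and $|p\delta|\leq\tau(L/E)$ for $\delta\in\DD_{L/E}$.
\end{enumerate}
\end{mylem}
\begin{proof}
(1) Transitivity of the trace gives $\leq$. If $\Tr_{L'/L}(u')=1$ and $\Tr_{L/E}(u)=1$, then $\Tr_{L'/E}(uu')=1$, which gives $\geq$.

(2) Suppose $y\neq0$. Given $x\in L^\times$, choose $k\in\ZZ$ with $|p|<|p^kx/y|\leq1$. Then $|\Tr(p^kx)|\leq1<|p^kx|/|py|$, which proves the first bound. Next choose $k$ with $|p|<|p^k|\tau(L/E)\leq1$. Then $p^k\in\OO_L^*$, so $|p^k\delta|\leq1$, which proves the second.
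\end{proof}

\begin{mylem}[{cf.\ \cite[\S3.2]{Tat67}}]\label{lem:kill}
Let $L/E$ be a Galois extension of valuation fields with group $G$. Suppose that $a\in\Tr_{L'/E}(\OO_{L'})$ for every finite subextension $L'/E$.
\begin{enumerate}
\item If $M$ is an $\OO_L$-module with a discrete semilinear action of $G$, then $a$ kills $H^i(G,M)$ for $i>0$.
\item If $N$ is an $\OO_E$-module, then $a$ kills the kernel and cokernel of $N\to(\OO_L\otimes_{\OO_E}N)^G$.
\end{enumerate}
\end{mylem}
\begin{proof}
By \ref{para:group}.(1) we may assume that $G$ is finite. Write $a=\Tr(e)$ with $e\in\OO_L$. Multiplication by $a$ on $M$ factors through the induced module $\ZZ[G]\otimes M$, via $x\mapsto\sum_\sigma\sigma\otimes\sigma^{-1}x$ and $\sigma\otimes x\mapsto\sigma(ex)$. This gives (1). In (2), the map $b\otimes x\mapsto\Tr(eb)x$ goes in the opposite direction, and both composites are multiplication by $a$.
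\end{proof}

\begin{myprop}\label{prop:diff}
Let $L/E$ be a finite extension of valuation fields, and $\iota:\OO_L\otimes_{\OO_E}\Omega^1_{\OO_E}\to\Omega^1_{\OO_L}$ the canonical map. For every $a\in L$ with $|a|\leq\tau(L/E)$, there is an $\OO_L$-linear map $\psi$ in the opposite direction such that $\psi\iota$ and $\iota\psi$ are multiplication by $p^4a$.
\end{myprop}
\begin{proof}
Let $d=[L:E]$. The determinant, with respect to a fixed $E$-basis of $L$, is bounded on $\OO_L^d$, because the discriminant of a $d$-tuple in $\OO_L$ lies in $\OO_E$. Choose $(x_1,\dots,x_d)\in\OO_L^d$ at which its absolute value exceeds $|p|$ times the supremum. By Cramer's rule, $p\OO_L\subseteq\bigoplus_i\OO_Ex_i$. So the basis $(y_i)$ dual to $(x_i)$ for the trace form satisfies $py_i\in\OO_L^*$, and $p^2ay_i\in\OO_L$ by \ref{lem:tau}.(2). Computing the trace of multiplication by $b$ in the basis $(x_i)$ gives $\Tr(b)=\Tr(b\sum_ix_iy_i)$ for all $b\in L$. Hence $\sum_ix_iy_i=1$.

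Let $X$ be the column $(x_i)$ and $Y$ the row $(p^2ay_i)$. For $b\in\OO_L$, the matrix $M(b)=(\Tr(pbx_iy_j))_{i,j}$ has entries in $\OO_E$, and
\[
M(b)X=pbX,\qquad YM(b)=pbY,\qquad YX=p^2a,\qquad M(b)M(b')=pM(bb').
\]
Differentiating $M(b)$ entry by entry, we define a $\ZZ_p$-linear map
\[
D:\OO_L\longrightarrow\OO_L\otimes_{\OO_E}\Omega^1_{\OO_E},\qquad D(b)=p\,Y\cdot\df M(b)\cdot X.
\]
It is a derivation, since $D(bb')=Y\cdot\df(M(b)M(b'))\cdot X=b'D(b)+bD(b')$. Let $\psi$ be the corresponding linear map. If $b\in\OO_E$, then $M(b)$ is the scalar matrix $pb$, so $D(b)=p^4a\otimes\df b$. For any $b\in\OO_L$, differentiate $M(b)X=pbX$ in $\Omega^1_{\OO_L}$ and multiply on the left by $pY$. The terms containing $\df X$ cancel, leaving $\iota D(b)=p^4a\,\df b$.
\end{proof}

\section{Cyclotomic Towers of Arithmetic and Geometric Fields}\label{sec:cyclo}

We turn each of the two hypotheses of \ref{thm:main} into a bound on traces in $F_\infty/F$ (see \ref{prop:geo} and \ref{prop:ari}). In both cases we then compare the differentials of $F$ and $F_\infty$ (see \ref{cor:base-change}).

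\begin{mypara}
Let $F$ be a valuation field. We put $\Gamma=\gal(F_\infty/F)$, $\Gamma_n=\gal(F_\infty/F_n)$ and $\tau_n=\tau(F_n/F)$. The character $\chi$ embeds $\Gamma$ in $\ZZ_p^\times$, and $\Gamma_n$ is the subgroup where $\chi\equiv1\bmod p^n$. We also put $V_n=\ZZ_p[\zeta_{p^n}]$ and $V_\infty=\bigcup_nV_n$.
\end{mypara}

\begin{myprop}\label{prop:geo}
Suppose that $F$ is geometric.
\begin{enumerate}
\item There is $s\in\NN$ such that $\tau_n>|p^s|$, and hence $p^s\in\Tr_{F_n/F}(\OO_{F_n})$, for all $n$.
\item We have $C(1)^{G_F}\neq0$.
\end{enumerate}
\end{myprop}
\begin{proof}
(1) If $0\neq\delta\in\bigcap_n\DD_{F_n/F}\OO_{F_\infty}$, then $\tau_n\geq|p\delta|$ for all $n$ by \ref{lem:tau}.(2).

(2) We use the averaging sums of Hilbert's Theorem 90. By \ref{lem:tau}.(1), there are $u_n\in F_{n+1}$ with $\Tr_{F_{n+1}/F_n}(u_n)=1$ and $1\leq|u_n|\leq(1+2^{-n})\tau_n/\tau_{n+1}$. By (1), $\beta=\prod_n|u_n|$ is finite. Fix $m$ with $\beta|p^m|<1$. For $n\geq m$, choose representatives $S_n$ of $\Gamma_m/\Gamma_n$, with $S_m=\{1\}$, and put
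\[
e_n=u_mu_{m+1}\cdots u_{n-1},\qquad v_n=\sum_{\sigma\in S_n}\chi(\sigma)\sigma(e_n).
\]
We have $|e_n|\leq\beta$ and $\Tr_{F_{n+1}/F_n}(e_{n+1})=e_n$, and $\chi$ is constant modulo $p^n$ on each coset of $\Gamma_n$. Therefore
\[
|v_{n+1}-v_n|\leq\beta|p^n|,\qquad|\chi(\sigma)\sigma(v_n)-v_n|\leq\beta|p^n|\quad(\sigma\in\Gamma_m).
\]
Since $v_m=1$, the elements $v_n\otimes\epsilon$ converge to a nonzero $\Gamma_m$-invariant $v\in\widehat{F_\infty}(1)$. By linear independence of characters, the $\Gamma$-invariant element $\sum_{\sigma\in\Gamma/\Gamma_m}\sigma(x)\sigma(v)$ is nonzero for some $x\in F_m$.
\end{proof}

\begin{mylem}[{cf.\ \cite{Fon82} and Colmez's appendix to \cite{Fon94}}]\label{lem:order}
If $a\in\OO_C$ kills $\df\log\zeta_{p^n}\in\Omega^1_{\OO_C}$, then $|a|\leq|p^{n-1}|$.
\end{mylem}
\begin{proof}
A field extension in characteristic $0$ is formally smooth. So $A[1/p]\to C$ has a section $j$ as a map of abstract $\QQ_p$-algebras. For $x\in\OO_C$ with a lift $\tilde x\in A$, the class of $\tilde x-j(x)$ in $C(1)/\OO_C\{1\}$ depends only on $x$, and this defines a $\ZZ_p$-derivation. Write $[\epsilon^{1/p^n}]=j(\zeta_{p^n})(1+z)$ with $z\in C(1)$, so that $\df\log\zeta_{p^n}$ is sent to the class of $z$. Raising to the power $p^n$ gives $[\epsilon]=1+p^nz$, that is, $z=p^{-n}\otimes\epsilon$. Hence $|ap^{-n}|\leq|\zeta_p-1|^{-1}\leq|p|^{-1}$.
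\end{proof}

\begin{myprop}[{cf.\ \cite[\S9.2]{He25}}]\label{prop:ari}
Suppose that $F$ is arithmetic. There are integers $m\geq2$ and $s\geq0$ such that $\chi(\Gamma_m)=1+p^m\ZZ_p$, and such that $R=\OO_{F_m}\otimes_{V_m}V_\infty$ is a subring of $\OO_{F_\infty}$ containing $p^s\OO_{F_\infty}$.
\end{myprop}
\begin{proof}
Let $p^c$ kill $\Omega^1_{\OO_F}[p^\infty]$. By flatness, it also kills $(\OO_{F_n}\otimes_{\OO_F}\Omega^1_{\OO_F})[p^\infty]$. For $x\in F_n^\times$, apply \ref{prop:diff} to $F_n/F$ and $a=\Tr_{F_n/F}(x)/x$. The form $\omega=\df\log\zeta_{p^n}$ is killed by $p^n$, so
\[
p^{c+4}a\,\omega=\iota(p^c\psi(\omega))=0.
\]
By \ref{lem:order}, we obtain $\tau_n\leq|p^{n-s}|$ with $s=c+5$.

In particular $\tau_n\to0$, so $\Gamma$ is infinite and $\chi(\Gamma)\supseteq1+p^m\ZZ_p$ for some $m\geq2$. For $n\geq m$, the minimal polynomial of $\zeta_{p^n}$ over $F_m$ is then $T^{p^{n-m}}-\zeta_{p^m}$, so $R$ is a subring of $\OO_{F_\infty}$. As $\tau_m\geq|[F_m:F]|\geq|p^m|$, we have $\tau(F_n/F_m)\leq|p^{n-m-s}|$ by \ref{lem:tau}.(1). If $x=\sum_{0\leq i<p^{n-m}}a_i\zeta_{p^n}^i\in\OO_{F_n}$ with $a_i\in F_m$, it follows that
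\[
a_i=p^{m-n}\Tr_{F_n/F_m}(x\zeta_{p^n}^{-i})\in p^{-s}\OO_{F_m}.\qedhere
\]
\end{proof}

\begin{mycor}\label{cor:base-change}
If $F$ is arithmetic or geometric, then $\OO_{F_\infty}\otimes_{\OO_F}\Omega^q_{\OO_F}/p^r\to\Omega^q_{\OO_{F_\infty}}/p^r$ is an isogeny for every $q\in\NN$.
\end{mycor}
\begin{proof}
By \ref{para:isogeny}, it suffices to treat $q=1$. If $F$ is geometric, apply \ref{prop:diff} to $F_n/F$ with $a=p^s$ as in \ref{prop:geo}, and take the colimit over $n$. If $F$ is arithmetic, use the notation of \ref{prop:ari} and consider
\[
\OO_{F_\infty}\otimes_{\OO_F}\Omega^1_{\OO_F}\longrightarrow\OO_{F_\infty}\otimes_{\OO_{F_m}}\Omega^1_{\OO_{F_m}/V_m}=\OO_{F_\infty}\otimes_R\Omega^1_{R/V_\infty}\longrightarrow\Omega^1_{\OO_{F_\infty}/V_\infty}.
\]
The first arrow is an isogeny by \ref{prop:diff} for $F_m/F$ and the relation $p^m\df\zeta_{p^m}=0$. The map $b\mapsto p^s\otimes\df(p^sb)$ is a $V_\infty$-derivation of $\OO_{F_\infty}$ into the middle term, because $p^s\df(p^sbb')=\df(p^sb\cdot p^sb')$. It gives an inverse of the second arrow up to the factor $p^{2s}$. Finally, $\Omega^1_{\OO_{F_\infty}/V_\infty}/p^r=\Omega^1_{\OO_{F_\infty}}/p^r$, since $\df\log\zeta_{p^n}=p^r\df\log\zeta_{p^{n+r}}$.
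\end{proof}

\section{Approximate \texorpdfstring{$p$}{p}-Bases and Perfectoid Towers}\label{sec:tower}

We construct units that play the role of Hyodo's lifted $p$-basis of the residue field (see \ref{prop:p-basis}), and we describe the tower generated by their roots (see \ref{prop:tower}). The construction is modelled on that of almost orthogonal bases in normed spaces of countable type \cite[\S2.7]{BGR84}. The averaging of conjugates in \ref{lem:degree-p} is also a classical device (cf.\ \cite{Ax70}).

\begin{mypara}\label{para:tower}
Throughout this section, $F$ is a valuation field such that $F=F_\infty$ and $\OO_F/p$ is countable. In particular, $|F^\times|$ is dense in $\mathbb{R}_{>0}$. We fix $\pi\in\mm_F$ with $|\pi|^{3p}>|p|$, and put $\eta=|p\pi^{-p}|$. Thus $|p|<\eta<|\pi|^{2p}$. For elements of $\overline F$, the multinomial formula gives
\begin{equation}\label{eq:frob}
\Big|\big(\sum_ix_i\big)^p-\sum_ix_i^p\Big|\leq|p|\max_i|x_i|^p,\qquad|(x-y)^p-(x^p-y^p)|\leq|p|\max(|x|,|y|)^p.
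\end{equation}
Given units $(t_i)_{i\in I}$ of $\OO_F$ with compatible systems of $p$-power roots, we write $t^\alpha=\prod_it_i^{\alpha_i}$ for $\alpha\in\ZZ[1/p]^{\oplus I}$. Let $\Lambda$ be the set of those $\alpha$ with all $\alpha_i\in[0,1)$, and put $\Lambda_n=\Lambda\cap p^{-n}\ZZ^{\oplus I}$. All sums over these sets have finitely many nonzero terms.
\end{mypara}

\begin{mylem}\label{lem:degree-p}
Let $L$ be an algebraic extension of $F$, and let $\theta$ be a $p$-th root of a unit of $\OO_L$. Suppose that $|\theta-w|\geq\rho>0$ for all $w\in L$. Then
\[
\Big|\sum_{i=0}^{p-1}a_i\theta^i\Big|\geq\rho^{p-1}\max_i|a_i|\qquad(a_i\in L).
\]
\end{mylem}
\begin{proof}
Note that $\rho\leq1$ and $[L(\theta):L]=p$. We may assume that $f=\sum a_iT^i$ is nonzero, and write $f=a\prod_j(T-\beta_j)$. A root $\beta$ has degree $d<p$ over $L$. Its $d$ conjugates over $L$ thus remain conjugate over $L(\theta)$, so they are all at the same distance from $\theta$. Their mean $w$ lies in $L$, and $|d|=1$, so $|\theta-\beta|\geq|\theta-w|\geq\rho$. Moreover, $|\theta-\beta|=|\beta|$ if $|\beta|>1$. Hence
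\[
|f(\theta)|\geq\rho^{p-1}|a|\prod_j\max(1,|\beta_j|)\geq\rho^{p-1}\max_i|a_i|.\qedhere
\]
\end{proof}

\begin{myprop}\label{prop:p-basis}
There is a family $(t_i)_{i\in I}$ of units of $\OO_F$, with $I\subseteq\NN$, having the following properties.
\begin{enumerate}
\item For $a_\alpha\in F$, we have $|\sum_{\alpha\in\Lambda_1}a_\alpha t^\alpha|\geq|\pi|\max_\alpha|a_\alpha|$.
\item For every $x\in\OO_F$, there is $y\in F(t_i^{1/p}:i\in I)$ with $|x-y^p|\leq\eta$ (and hence $|y|\leq1$).
\end{enumerate}
\end{myprop}
\begin{proof}
Let $x_1,x_2,\dots\in\OO_F$ represent all the classes of $\OO_F/p$, and let $z_k$ be a $p$-th root of $x_k$. Choose real numbers $0<\rho_k<1$ with $\prod_k\rho_k^{p-1}\geq|\pi|$. We construct fields $F=L_0\subseteq L_1\subseteq\cdots$ such that:
\begin{itemize}
\item[(a)] either $L_k=L_{k-1}$, or $L_k=L_{k-1}(t_k^{1/p})$ with $t_k\in\OO_F^\times$ and $|t_k^{1/p}-w|\geq\rho_k$ for all $w\in L_{k-1}$;
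\item[(b)] $|z_k-w|^p\leq\eta$ for some $w\in L_k$.
\end{itemize}
Let $I$ be the set of steps at which a root is adjoined. By repeated use of \ref{lem:degree-p}, condition (a) implies (1) at every stage of the construction. Condition (b) implies (2) by \eqref{eq:frob}.

Suppose that $L=L_{k-1}$ has been constructed. If (b) holds with $w\in L$, put $L_k=L$. Otherwise,
\begin{equation}\label{eq:far}
|z_k-w|^p>\eta\quad\text{for all }w\in L.
\end{equation}
The distance $\delta$ from $z_k$ to $L$ then lies in $(0,1]$, and it is also the distance from $z_k$ to $\OO_L$. Choose $y\in\OO_L$, and then $c\in F$, such that
\[
|z_k+y|<|c|<\delta/\rho_k.
\]
Write $y=\sum_{\alpha\in\Lambda_1}a_\alpha t^\alpha$ in terms of the roots already adjoined. We have $|a_\alpha|\leq|\pi|^{-1}$ by (1), and $|c|\leq\rho_k^{-1}\leq|\pi|^{-1}$. Put
\[
u=c+z_k+y,\qquad b=c^p+x_k+\sum_\alpha a_\alpha^pt^{p\alpha}\in F.
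\]
Then $|u|=|c|$, and $|u^p-b|\leq\eta<|c|^p$ by \eqref{eq:frob} and \eqref{eq:far}. So $t_k=b/c^p$ is a unit of $\OO_F$. Let $\theta=t_k^{1/p}$ be any $p$-th root, and put $L_k=L(\theta)$. By \eqref{eq:frob} again,
\[
|u-c\theta|^p\leq\eta.
\]
This is (b), with $w=c\theta-c-y$. Since $u\in z_k+L$, for every $w\in L$ we have $|u-cw|\geq\delta$, and $|u-cw|>|u-c\theta|$ by \eqref{eq:far}. Thus $|c\theta-cw|=|u-cw|\geq\delta>\rho_k|c|$, which is (a).
\end{proof}

\begin{myprop}\label{prop:tower}
Let $(t_i)_{i\in I}$ be as in {\rm\ref{prop:p-basis}}, and put $P=F(t^\alpha:\alpha\in\Lambda)$.
\begin{enumerate}
\item For $a_\alpha\in F$, we have $|\sum_{\alpha\in\Lambda}a_\alpha t^\alpha|\geq|\pi|^2\max_\alpha|a_\alpha|$. In particular, $(t^\alpha)_{\alpha\in\Lambda}$ is an $F$-basis of $P$, and
\[
\pi^2\OO_P\subseteq\bigoplus_{\alpha\in\Lambda}\OO_Ft^\alpha\subseteq\OO_P.
\]
\item The field $P$ is pre-perfectoid.
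\item For every $r$, the quotient $Q$ of $\Omega^1_{\OO_F}/p^r$ by the submodule generated by the $\df\log t_i$ is killed by $\pi^p$.
\end{enumerate}
\end{myprop}
\begin{proof}
(1) We prove the inequality for sums over $\Lambda_n$ by induction, the case $n=0$ being trivial. Let $y=\sum_{\alpha\in\Lambda_{n+1}}a_\alpha t^\alpha$, scaled so that $\max|a_\alpha|=1$. Each $\alpha\in\Lambda_{n+1}$ is uniquely of the form $\beta/p+\lambda$ with $\beta\in\Lambda_n$ and $\lambda\in\Lambda_1$. Put $b_\beta=\sum_\lambda a_{\beta/p+\lambda}^pt^{p\lambda}\in\OO_F$. Modulo $p\OO_P$, we have
\[
b_\beta\equiv\Big(\sum_{\lambda\in\Lambda_1}a_{\beta/p+\lambda}t^\lambda\Big)^p,\qquad y^p\equiv\sum_{\beta\in\Lambda_n}b_\beta t^\beta.
\]
As $|\pi|^{p+2}>|p|$, the first congruence and \ref{prop:p-basis}.(1) give $\max|b_\beta|\geq|\pi|^p$. The second congruence and the induction hypothesis then give $|y|^p\geq|\pi|^{p+2}\geq|\pi|^{2p}$.

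(2) Let $y\in\OO_P$. By (1), $\pi^py=\sum a_\alpha t^\alpha$ with $a_\alpha\in\OO_F$. By \ref{prop:p-basis}.(2), there are $y_\alpha\in\OO_P$ with $|a_\alpha-y_\alpha^p|\leq\eta$. Then $w=\sum y_\alpha t^{\alpha/p}$ satisfies $|\pi^py-w^p|\leq\eta<|\pi|^{2p}$. Hence $y=w_0^p+\pi^py'$, with $w_0=w/\pi$ and $y'$ in $\OO_P$. Repeating this for $y'$, and so on, we obtain $y\equiv(w_0+\pi w_1+\dots+\pi^lw_l)^p\bmod p$ for large $l$.

(3) Let $x\in\OO_F$, and take $y=\sum_{\lambda\in\Lambda_1}a_\lambda t^\lambda$ as in \ref{prop:p-basis}.(2). Then $\pi a_\lambda\in\OO_F$ by \ref{prop:p-basis}.(1), and $|\pi^px-(\pi y)^p|\leq|p|$. So
\[
\pi^px\equiv\sum_\lambda(\pi a_\lambda)^pt^{p\lambda}\mod p\OO_F.
\]
Differentiating shows that $\pi^pQ\subseteq pQ=(p\pi^{-p})\cdot\pi^pQ$. Since $p\pi^{-p}\in\mm_F$ acts nilpotently on $Q$, we get $\pi^pQ=0$.
\end{proof}

\section{Comparison over the Cyclotomic Field}\label{sec:comp}

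We obtain the comparison map from the extension \eqref{eq:A}, and we compute it on the tower of Section \ref{sec:tower} (see \ref{thm:cyclo}). By its values on logarithmic forms, it agrees up to sign with the map of \cite[8.2]{He25}, which follows \cite[8.15]{BMS18}.

\begin{myprop}\label{prop:phi}
Let $F$ be a valuation field. For $t\in\OO_F^\times$, let $\kappa(t)\in H^1(G_F,\OO_C\{1\}/p^r)$ be the image of the Kummer class of $t$ in $H^1(G_F,\ZZ/p^r(1))$. There is a unique $\OO_F$-linear map
\[
\phi^q_F:\Omega^q_{\OO_F}/p^r\longrightarrow H^q(G_F,\OO_C\{q\}/p^r)
\]
sending each $\df\log t_1\wedge\dots\wedge\df\log t_q$ to $\kappa(t_1)\cup\dots\cup\kappa(t_q)$. It is compatible with change of $r$ and with extension of $F$.
\end{myprop}
\begin{proof}
The units generate $\OO_F$ additively, which gives uniqueness and the compatibilities. For $x\in\OO_F$ with a lift $\tilde x\in A$, consider the cocycle $\sigma\mapsto\sigma\tilde x-\tilde x$ with values in $\OO_C\{1\}$. Its class does not depend on the lift, and it is a $\ZZ_p$-derivation in $x$ because \eqref{eq:A} is a square-zero extension. For a unit $t$ and the lift $[(t,t^{1/p},\dots)]$, the cocycle is $t$ times the Kummer cocycle of $t$. In particular, all these cocycles are continuous. This defines $\phi^1_F$.

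We have $\kappa(t)\cup\kappa(-t)=0$ by the usual relation for Galois symbols (\cite[VI.\S4]{NSW08}), and $\kappa(-t)=\kappa(t)$ because $\df\log(-t)=\df\log t$. Together with graded commutativity, this gives $\phi^1_F(\omega)\cup\phi^1_F(\omega)=0$ for all $\omega$, even when $p=2$. So the cup product defines $\phi^q_F$.
\end{proof}

\begin{mythm}[{cf.\ \cite[8.7]{He25}}]\label{thm:cyclo}
Suppose that $F=F_\infty$. Let $q,r\in\NN$ and $\varpi=(\zeta_p-1)^{\max(q,1)}$. Then $\varpi\mm_F$ kills the kernel and cokernel of $\phi^q_F$.
\end{mythm}
\begin{proof}
For a finite subset $S\subseteq F$, let $F_S$ be the algebraic closure of $\QQ_p(S)$ in $F$. It is Henselian and contains all the $\zeta_{p^n}$. The ring $\OO_{F_S}/p$ is countable, since the countable field $\overline{\QQ(S)}$ is dense in $\overline{F_S}$. By \ref{para:group}.(1), $\phi^q_F$ is the filtered colimit of the $\phi^q_{F_S}$. We may therefore assume that $\OO_F/p$ is countable.

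Take $\pi$, $(t_i)_{i\in I}$ and $P$ as in Section \ref{sec:tower}. Put $\Delta=\gal(P/F)$ and $B=\bigoplus_{\alpha\in\Lambda}\OO_Ft^\alpha$, and consider the composite
\[
h:H^q(\Delta,B/p^r)\longrightarrow H^q(\Delta,\OO_P/p^r)\longrightarrow H^q(G_F,\OO_C/p^r).
\]
By \ref{prop:tower}.(1), multiplication by $\pi^2$ maps $\OO_P$ to $B$. So $\pi^2$ kills the kernel and cokernel of the first arrow. By \ref{prop:tower}.(2) and \ref{thm:purity}, we may apply \ref{lem:kill} to $\overline F/P$ and any $a\in\mm_F$. Since $\mm_F^2=\mm_F$, the Hochschild-Serre spectral sequence shows that $\mm_F$ kills the kernel and cokernel of the second arrow. Thus $\pi^3$ kills the kernel and cokernel of $h$.

Define $\kappa_i:\Delta\to\ZZ_p$ by $\sigma(t_i^{1/p^n})=\zeta_{p^n}^{\kappa_i(\sigma)}t_i^{1/p^n}$. As the $t^\alpha$ are linearly independent, counting degrees at finite levels shows that $(\kappa_i):\Delta\to\ZZ_p^I$ is an isomorphism. We have
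\[
H^q(\Delta,B/p^r)=\bigoplus_{\alpha\in\Lambda}H^q(\Delta,(\OO_F/p^r)t^\alpha).
\]
If $\alpha\neq0$, some element of $\Delta$ multiplies $t^\alpha$ by $\zeta_p$, so $\zeta_p-1$ kills the corresponding summand by \ref{para:group}.(2). The summand $W$ for $\alpha=0$ is free over $\OO_F/p^r$ on the products $\kappa_{i_1}\cup\dots\cup\kappa_{i_q}$ with $i_1<\dots<i_q$, by \ref{para:group}.(3). Let $g:W\to H^q(\Delta,B/p^r)$ be $(\zeta_p-1)^q$ times the inclusion. Its kernel and cokernel are killed by $\varpi$.

Let $f:W\to\Omega^q_{\OO_F}/p^r$ send $\kappa_{i_1}\cup\dots\cup\kappa_{i_q}$ to $\df\log t_{i_1}\wedge\dots\wedge\df\log t_{i_q}$. Its cokernel is killed by $\pi^{pq}$, by \ref{prop:tower}.(3). If we identify $\OO_C\{q\}$ with $\OO_C$ through the invariant basis $(\zeta_p-1)^{-q}\otimes\epsilon^{\otimes q}$, then
\[
\phi^q_F\circ f=h\circ g.
\]
Hence $\varpi\pi^3$ kills the cokernel of $\phi^q_F$, and $\varpi\pi^{pq+3}$ kills its kernel. We conclude by letting $|\pi|$ tend to $1$.
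\end{proof}

\section{Descent and Proof of the Main Theorem}\label{sec:final}

We descend \ref{thm:cyclo} from $F_\infty$ to $F$ (see \ref{thm:geo} and \ref{thm:ari}), and then pass to the limit over $r$ (see \ref{para:limit}).

\begin{mypara}
Let $F$ be arithmetic or geometric, and keep the notation of Section \ref{sec:cyclo}. For $n\in\ZZ$, we have the Hochschild-Serre spectral sequence of inverse systems
\begin{equation}\label{eq:hs}
E_2^{i,j}=H^i(\Gamma,H^j(G_{F_\infty},\OO_C\{n\}/p^r))\Longrightarrow H^{i+j}(G_F,\OO_C\{n\}/p^r).
\end{equation}
By \ref{cor:base-change}, and by \ref{thm:cyclo} applied to $F_\infty$, the $\Gamma$-equivariant map
\begin{equation}\label{eq:rows}
\OO_{F_\infty}\otimes_{\OO_F}\Omega^j_{\OO_F}/p^r\longrightarrow H^j(G_{F_\infty},\OO_C\{j\}/p^r),\qquad b\otimes\omega\mapsto b\cdot\res(\phi^j_F(\omega)),
\end{equation}
is an isogeny.
\end{mypara}

\subsection{The geometric case}

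\begin{mythm}\label{thm:geo}
If $F$ is geometric, then $\phi^q_F$ is an isogeny for every $q\in\NN$.
\end{mythm}
\begin{proof}
By \ref{prop:geo}.(1), we may apply \ref{lem:kill} to $F_\infty/F$ with $a=p^s$. Take $n=q$ in \eqref{eq:hs}. By \ref{lem:kill}.(1), the terms with $i>0$ are negligible, so the restriction $H^q(G_F,\OO_C\{q\}/p^r)\to E_2^{0,q}$ is an isogeny. Its composite with $\phi^q_F$ is an isogeny by \eqref{eq:rows} and \ref{lem:kill}.(2).
\end{proof}

\subsection{The arithmetic case}

\begin{mylem}[{cf.\ \cite[\S3.1]{Tat67}}]\label{lem:tate}
Suppose that $F$ is arithmetic. Let $N=(N_r)_r$ be an inverse system of $\OO_F$-modules with $p^rN_r=0$ and with trivial action of $\Gamma$. Then $H^i(\Gamma,\OO_{F_\infty}\otimes_{\OO_F}N(k))$ is negligible if $k\neq0$ or $i\geq2$. For $k=0$, the maps $x\mapsto1\otimes x$ and $x\mapsto\log\chi\otimes x$ are isogenies from $N$ to $H^0$ and to $H^1$ respectively.
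\end{mylem}
\begin{proof}
By \ref{prop:ari}, we may replace $\OO_{F_\infty}$ by $R$. There is a $\Gamma$-stable decomposition
\[
R=\OO_{F_m}\oplus\bigoplus_{n>m}X_n,\qquad X_n=\bigoplus_{0<l<p}\OO_{F_m}[\zeta_{p^{n-1}}]\cdot\zeta_{p^n}^l.
\]
For $n>m$, take $\sigma\in\Gamma$ with $\chi(\sigma)=1+p^{n-1}$. It fixes $F_{n-1}$ and multiplies $\zeta_{p^n}$ by $\zeta_p$. So $\sum_{l=0}^{p-1}\chi(\sigma)^{-kl}\sigma^l$ is zero on $X_n\otimes N(k)$. By \ref{para:group}.(2), the cohomology of $X_n\otimes N(k)$ is killed by $\sum_{l=0}^{p-1}\chi(\sigma)^{-kl}$. This number is congruent to $p$ modulo $p^2$, since $n-1\geq2$. Hence $p$ kills the cohomology for all $n>m$, and we may replace $R$ by $\OO_{F_m}$.

The element $\sigma$ with $\chi(\sigma)=1+p^m$ acts on $\OO_{F_m}\otimes N(k)$ as the scalar $(1+p^m)^k$. So $(1+p^m)^k-1$ kills the cohomology, which settles the case $k\neq0$.

Let $k=0$, and let $X\subseteq\OO_{F_m}$ be the kernel of $\Tr_{F_m/F}$. The map $\OO_F\oplus X\to\OO_{F_m}$ is an isogeny, and $[F_m:F]$ kills the cohomology of $X\otimes N$ by \ref{para:group}.(2). We are left with $H^i(\Gamma,N)$. Now $\log\chi$ maps $\Gamma$ onto some $p^a\ZZ_p$ with finite kernel, so the inflation $H^i(p^a\ZZ_p,N)\to H^i(\Gamma,N)$ is an isogeny. We conclude by \ref{para:group}.(3), under which the two maps of the statement become the identity and multiplication by $p^a$.
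\end{proof}

\begin{mythm}\label{thm:ari}
Suppose that $F$ is arithmetic. For every $n\in\NN$, the maps
\begin{align*}
\phi^n_F&:\Omega^n_{\OO_F}/p^r\longrightarrow H^n(G_F,\OO_C\{n\}/p^r),\\
\log\chi\cup\phi^n_F&:\Omega^n_{\OO_F}/p^r\longrightarrow H^{n+1}(G_F,\OO_C\{n\}/p^r)
\end{align*}
are isogenies. For all other pairs $(q,n)\in\NN\times\ZZ$, the system $H^q(G_F,\OO_C\{n\}/p^r)$ is negligible.
\end{mythm}
\begin{proof}
Both $\OO_C\{n\}$ and $\OO_C\{j\}(n-j)$ are $G_F$-stable lattices in $C(n)$, so they are isogenous. By \eqref{eq:rows}, the term $E_2^{i,j}$ of \eqref{eq:hs} is therefore isogenous to
\[
H^i(\Gamma,\OO_{F_\infty}\otimes_{\OO_F}(\Omega^j_{\OO_F}/p^r)(n-j)).
\]
By \ref{lem:tate}, it is negligible unless $j=n$ and $i\in\{0,1\}$. Modulo negligible systems, the abutment is thus $E_2^{0,n}$ in degree $n$, $E_2^{1,n}$ in degree $n+1$, and zero otherwise. The spectral sequence is compatible with the cup product by $\log\chi\in H^1(\Gamma,\ZZ/p^r)$. So the two maps of the statement correspond, up to sign, to $\omega\mapsto\res(\phi^n_F(\omega))$ and $\omega\mapsto\log\chi\cup\res(\phi^n_F(\omega))$. These are isogenies by \eqref{eq:rows} and \ref{lem:tate}.
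\end{proof}

\subsection{Passage to the limit}

\begin{mypara}\label{para:limit}
Theorem \ref{thm:main-int} is contained in \ref{thm:geo} and \ref{thm:ari}. We now deduce Theorem \ref{thm:main}. In the geometric case, fix $0\neq v\in C(1)^{G_F}$ by \ref{prop:geo}.(2). Multiplication by $v^{n-q}$ is an equivariant isomorphism $C(q)\to C(n)$, so the lattices $\OO_C\{n\}$ are all isogenous to each other. In both cases, it follows that every system $H^q(G_F,\OO_C\{n\}/p^r)$ is either negligible or isogenous to some $\Omega^j_{\OO_F}/p^r$. The latter has surjective transition maps. Hence $\varprojlim^1_rH^q(G_F,\OO_C\{n\}/p^r)$ is always killed by a power of $p$.

The continuous cochain complex of $\OO_C\{n\}$ is the limit of those of the $\OO_C\{n\}/p^r$, along surjective maps. This gives an exact sequence
\[
0\to{\varprojlim_r}^1H^{q-1}(G_F,\OO_C\{n\}/p^r)\to H^q(G_F,\OO_C\{n\})\to\varprojlim_rH^q(G_F,\OO_C\{n\}/p^r)\to0.
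\]
As $G_F$ is compact, inverting $p$ yields
\[
H^q(G_F,C(n))=\big(\varprojlim_rH^q(G_F,\OO_C\{n\}/p^r)\big)[1/p].
\]
By \ref{para:isogeny}, the functor $(\varprojlim_r-)[1/p]$ turns isogenies into isomorphisms. So \ref{thm:ari} gives \ref{thm:main}.(1). In the geometric case, \ref{thm:geo} gives $\widehat{\Omega}^q_F\cong H^q(G_F,C(q))$. For $q=0$ this says that $C^{G_F}=\widehat F$, so $C(1)^{G_F}=\widehat Fv$ is a line, as claimed in \ref{para:twist}. Multiplication then gives a canonical isomorphism
\[
\widehat{\Omega}^q_F\otimes_{\widehat F}\big(C(1)^{G_F}\big)^{\otimes(n-q)}\stackrel{\sim}{\longrightarrow}H^q(G_F,C(n)),
\]
which is \ref{thm:main}.(2).\qed
\end{mypara}

\end{document}
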